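\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title[Fujita's conjecture for moduli spaces on K3 surfaces]{A proof of Fujita's conjecture for moduli spaces of stable objects on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
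\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{abstract}
For an ample line bundle $L$ on a hyper-K\"ahler manifold of dimension $2n$, Fujita's conjecture predicts that $L^m$ is very ample for $m\geq 2n+2$. The bounds that one can deduce from base point freeness are at least quadratic in $n$.

We prove the conjecture for every ample line bundle on every moduli space of Bridgeland stable objects on a K3 surface, for a primitive Mukai vector and a generic stability condition. This covers Hilbert schemes of points, smooth moduli spaces of sheaves, and all their projective hyper-K\"ahler birational models. It implies the conjecture for a general member of each component of the moduli space of polarized manifolds of $\mathrm{K3}^{[n]}$-type.

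The proof uses generalized theta functions. We show that their degeneracy would produce too many rational curves through one point.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Main result}
The following conjecture asks for effective bounds that depend only on the dimension.

\begin{conj}[\cite{Fuj87}]\label{conj:fujita}
Let $L$ be an ample line bundle on a smooth complex projective variety $X$. Then $\omega_X\otimes L^m$ is globally generated for $m\geq \dim X+1$, and very ample for $m\geq \dim X+2$.
\end{conj}

Let $S$ be a projective K3 surface and $v$ a primitive Mukai vector with $v^2=2n-2>0$. Let $\sigma$ be a stability condition in Bridgeland's component $\Stab^{\dagger}(S)$ which is generic for $v$. The moduli space
\begin{align}\label{intro:X}
X=M_{\sigma}(v)
\end{align}
of $\sigma$-stable objects is a projective hyper-K\"ahler manifold of dimension $2n$. Examples are the Hilbert schemes $S^{[n]}$ and the moduli spaces of Gieseker stable sheaves for generic polarizations. By~\cite[Theorem~1.2]{BM2}, any projective hyper-K\"ahler manifold birational to one of these is again of the form~(\ref{intro:X}).

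\begin{thm}[Theorem~\ref{thm:free}, Theorem~\ref{thm:va}]\label{thm:intro}
Let $L$ be any ample line bundle on $X=M_{\sigma}(v)$. Then $L^m$ is very ample for all $m\geq 2n+2$, and it is globally generated for all $m\geq n+1$. In particular, Conjecture~\ref{conj:fujita} holds for $X$.
\end{thm}

The main assertion is very ampleness, and global generation is a step in its proof. There is no assumption on the Picard group of $S$, or on the degree and divisibility of $L$.

\begin{cor}[Subsection~\ref{subsec:general}]\label{cor:general}
Conjecture~\ref{conj:fujita} holds for all $(X,L)$ in a dense Zariski open subset of the moduli space of polarized hyper-K\"ahler manifolds of $\mathrm{K3}^{[n]}$-type, in any degree and divisibility.
\end{cor}

\subsection{Summary of the ingredients of Theorem~\ref{thm:intro}}
The line bundle $L$ corresponds to a Mukai vector $w$ orthogonal to $v$. We use three tools.

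\medskip
\noindent{\bf (i) Theta functions.}
A semistable object $F$ of class $kw$ defines a section $\theta_F$ of $L^k$. It vanishes at the objects $E\in X$ with $\Hom(F,E)\neq 0$. On curves, this construction is the basis of the work of Faltings~\cite{Fal93} and Le Potier~\cite{LP96}.

\medskip
\noindent{\bf (ii) Additivity of the symplectic form.}
Mukai's $2$-form is additive in exact triangles. A very general $F$ therefore cannot be assembled from pieces with few moduli. This is Mumford's argument for zero-cycles~\cite{Mum68}, compare~\cite{MZ20}.

\medskip
\noindent{\bf (iii) Hecke modifications and rational curves.}
A pencil of subobjects of $F$ with quotients in $X$ is a rational curve in $X$, and this curve determines $F$. These curves are analogous to the Hecke curves of Narasimhan--Ramanan~\cite{NR78}. We count their parameters by means of adjoint divisors, as in the geometric Manin program~\cite{LT19}.

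\subsection{History}
Conjecture~\ref{conj:fujita} was proved for surfaces by Reider~\cite{Rei88}. Its first half was proved in dimensions three and four in~\cite{EL93,Kaw97}, and general bounds for it are given in~\cite{AS95,GL}. Much less is known about very ampleness, since these methods do not separate tangent vectors. If $\omega_X$ is trivial and $L^b$ is globally generated, then $L^m$ is very ample for $m>b(\dim X+1)$ by Castelnuovo--Mumford regularity, see~\cite[Section~1.8]{Laz04}. This is quadratic in the dimension even for the conjectured value of $b$.

On a K3 surface, $L^3$ is very ample by Saint-Donat~\cite{SD74}. For hyper-K\"ahler manifolds of higher dimension, Rie\ss~\cite{Rie21} described base divisors. There are also results for general members of certain polarized families, see~\cite{Deb22,Var23}. To our knowledge, no very ampleness bound linear in $n$ was available for all polarizations of the manifolds~(\ref{intro:X}).

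The closest work in method concerns bundles on curves, where effective bounds for theta functions are given in~\cite{Est99,PR03,EP04} and more recently in~\cite{Lin26}. We use the observation, found in Raynaud~\cite{Ray82}, that a Petri map vanishes along a locus where cohomology has constant dimension. On a curve, this says that a composition of sheaf maps is zero, which leads to a destabilizing subsheaf. On a K3 surface the composition is a class in $\Ext^1$, and we extract a rational curve from its vanishing instead.

\subsection{Outline of the proof of Theorem~\ref{thm:intro}}
Let $q=w^2$ and $k\geq n+1$. The stable objects of class $kw$ form a symplectic variety $M_k$ of dimension $k^2q+2$.

\begin{step}
Subobjects of a very general object.
\end{step}
We choose $\sigma$ so that points of $X$ have rank $0$ and degree $1$, while points of $M_k$ have rank $kq$ and degree $0$. Let $F$ be very general in $M_k$, or in a divisor of $M_k$. Then any nonzero subobject of $F$ of smaller rank has degree less than $-1/2$ (Proposition~\ref{prop:half}).

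\begin{step}
The Petri map.
\end{step}
Suppose that nonzero maps $F\to E\to F[1]$ compose to zero. By Step~1, $F$ is determined by a rational curve of degree $kq$ through $E$. Such curves depend on fewer than $(n+1)kq$ parameters, which is a contradiction. Hence $L^k$ is globally generated, and the theta divisor of $E$ in $M_k$ generically has corank one (Theorem~\ref{thm:free}).

\begin{step}
Pairs of objects.
\end{step}
For independent $F_1$ and $F_2$, we show that $F_2$ has no nonzero map to a Hecke modification of $F_1$ of length at most two (Proposition~\ref{prop:pair}).

\begin{step}
Separation of subschemes of length two.
\end{step}
Write $m=k_1+k_2$ with $k_i\geq n+1$. We take $F_i$ in the theta divisor of $M_{k_i}$, and let $F$ be a general extension of $F_2$ by $F_1$. Step~3 implies that the theta functions of deformations of $F$ separate the given subscheme.

\subsection{Toward other hyper-K\"ahler manifolds}
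We do not prove the conjecture for the members of $\mathrm{K3}^{[n]}$-type that lie outside both Theorem~\ref{thm:intro} and Corollary~\ref{cor:general}. The argument is categorical, so we expect it to extend to noncommutative K3 surfaces for which Theorem~\ref{thm:BM} is available. For generalized Kummer type one has $v^2=2n+2$, and our inequalities would have to be improved. We also do not claim that $2n+2$ is optimal.

\subsection{Notation and conventions}\label{subsec:conv}
We work over $\C$. Functors are derived, and shifts are omitted when composing $\Ext$ classes. We write $\hom=\dim\Hom$, and $p\colon S\times T\to S$ for the projection. A family of objects over a smooth variety $T$ is a perfect complex on $S\times T$.

Whenever countably many varieties, morphisms and objects have been fixed, $\C_0\subset \C$ denotes a countable algebraically closed field over which they are all defined. A point of one of these varieties is \emph{very general} if it lies in no proper closed subvariety defined over $\C_0$.

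\section{Preliminaries}
This section recalls the results we need on moduli spaces. It then sets up theta functions and the estimate given by the symplectic form.

\subsection{Moduli spaces of stable objects}
Let $\Lambda$ be the algebraic Mukai lattice of $S$. It is even, of signature $(2,\rho(S))$. We write $\cl(A)\in\Lambda$ for the Mukai vector of $A\in D^b(S)$, so that
\begin{align*}
\chi(A,B)=-\langle \cl(A),\cl(B)\rangle.
\end{align*}
By Serre duality, the trace of a composition is a perfect pairing between $\Ext^i(A,B)$ and $\Ext^{2-i}(B,A)$.

An object $A$ is \emph{simple} if $\Hom(A,A)=\C$ and $\Ext^{<0}(A,A)=0$. Simple objects form a smooth algebraic space, with universal families \'etale locally~\cite{Muk84,Ina11}. Its tangent space $\Ext^1(A,A)$ is symplectic of dimension $\cl(A)^2+2$. Stability and semistability are open in families~\cite{Tod08,BM1}.

\begin{thm}[{\cite[Theorem~1.3, Lemma~3.3]{BM1}, \cite[Theorems~2.15, 3.6, 12.1]{BM2}}]\label{thm:BM}
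Let $\sigma\in\Stab^{\dagger}(S)$ have central charge $Z$, and let $a\in\Lambda$ satisfy $a^2>0$.
\begin{enumerate}
\item If $\sigma$ is generic for $a$, then $M_{\sigma}(a)$ is an irreducible normal projective variety of dimension $a^2+2$. Its stable locus is smooth, with complement of codimension at least two.
\item Let $\cF$ be a family of $\sigma$-semistable objects of class $a$ over a smooth projective curve $T$. Then
\begin{align*}
\ell_{\sigma}\cdot T:=\operatorname{Im}\bigl(-Z(p_*\cF)/Z(a)\bigr)\geq 0.
\end{align*}
Equality holds only if two general members are S-equivalent.
\item For $X$ as in~(\ref{intro:X}), there is an isomorphism $v^{\perp}\to\Pic(X)$, $w\mapsto L_w$, such that
\begin{align}\label{eq:degree}
\deg f^*L_w=\langle w,\cl(p_*\cE_T)\rangle
\end{align}
for any family $\cE_T$ over a smooth projective curve with classifying map $f\colon T\to X$. If $L_w$ is ample, then $w^2>0$, and there is no nonzero $b\in w^{\perp}$ with $b^2\geq -2$ and $0\leq\langle b,v\rangle\leq v^2/2$.
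\end{enumerate}
\end{thm}

\subsection{A stability condition adapted to $L$}
From now on we fix $X$ and an ample line bundle $L=L_w$. We set $q:=w^2\geq 2$, and define
\begin{align*}
\rk(a):=\langle w,a\rangle\in\mathbb{Z},\qquad
\deg(a):=\frac{\langle v,a\rangle}{v^2}\in\frac{1}{v^2}\mathbb{Z}.
\end{align*}
The rank and degree of an object always mean these numbers. The orthogonal complement of $v$ and $w$ is negative definite, so
\begin{align}\label{eq:hodge}
a^2\leq \frac{\rk(a)^2}{q}+v^2\deg(a)^2.
\end{align}
The next lemma is proved in Subsection~\ref{subsec:sigma}.

\begin{lemma}\label{lem:sigma}
Without changing $(X,L)$, we may assume that $\sigma=(Z,\cA)$ has central charge $Z=-\deg+\sqrt{-1}\rk$. Then every nonzero object of $\cA$ of rank zero has degree greater than $1/2$.
\end{lemma}

We keep this $\sigma$ throughout. Subobjects and quotients are taken in the heart $\cA$. The points $x\in X$ correspond to all the objects $E_x\in\cA$ of class $v$. They have rank $0$ and degree $1$, and have no nonzero proper subobjects.

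Let $F\in\cA$ be semistable of class $kw$, where $k>0$. It has rank $kq$ and degree $0$. Its nonzero subobjects have positive rank.

For each $k$, choose a stability condition $\sigma_k$ generic for $kw$. We take it so close to $\sigma$ that $\sigma_k$-semistable objects of class $kw$ are $\sigma$-semistable. We denote by
\begin{align*}
M_k\subset M_{\sigma_k}(kw)
\end{align*}
the stable locus. It is smooth and irreducible of dimension $k^2q+2$. Its points are simple $\sigma$-semistable objects of $\cA$.

\subsection{Theta functions}
Let $F\in\cA$ be semistable of class $kw$ and $x\in X$. Since $\Hom(E_x,F)=0$, we have $\Ext^i(F,E_x)=0$ for $i\neq 0,1$. As $\langle v,w\rangle=0$, it follows that
\begin{align}\label{eq:h}
\hom(F,E_x)=\dim\Ext^1(F,E_x)=\dim\Ext^1(E_x,F).
\end{align}

Let $\cF$ be a family of such objects over a smooth affine variety $U$. Let $\cE$ be the universal object on $S\times X$, which may be twisted by a Brauer class on $X$. The complex $\RHom_S(\cF,\cE)$ on $X\times U$ is locally a map between two vector bundles of the same rank. Its determinant is a section $\theta$ of an untwisted line bundle. By~(\ref{eq:degree}) and Riemann--Roch, this line bundle restricts to $L^k$ on each copy of $X$. By the seesaw theorem, after shrinking $U$ around any given point, we have
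\begin{align}\label{eq:theta}
\theta\in H^0(X,L^k)\otimes\cO(U).
\end{align}
It vanishes at $(x,F)$ exactly when $\Hom(F,E_x)\neq 0$. In particular,
\begin{align*}
\Theta_x:=\{F\in M_k:\Hom(F,E_x)\neq 0\}
\end{align*}
is locally defined by one equation.

We will use the following standard fact from deformation theory. Suppose that $N\in D^b(S)$, and that $\RHom_S(\cF,N)$ is represented by a map of vector bundles $\gamma\colon V^0\to V^1$ on $U$. Take a tangent vector of $U$ at $F$, with Kodaira--Spencer class $\xi\in\Ext^1(F,F)$. Up to sign, the map from the kernel to the cokernel of $\gamma$ given by its derivative is
\begin{align}\label{eq:derivative}
\Hom(F,N)\to\Ext^1(F,N),\qquad \phi\mapsto\phi\circ\xi.
\end{align}
If this map is zero, then $\xi$ is orthogonal to $\psi\circ\phi\in\Ext^1(F,F)$ for all $\phi\in\Hom(F,N)$ and $\psi\in\Ext^1(N,F)$.

\subsection{The rank of the symplectic form}
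The \emph{stable factors} of $B\in\cA$ are the Jordan--H\"older factors of its Harder--Narasimhan factors. If their classes are $a_1,\ldots,a_s$, we set
\begin{align*}
\nu(B):=\sum_{i=1}^s(a_i^2+2).
\end{align*}

\begin{lemma}\label{lem:mumford}
For $i=1,2$, let $D_i\subset M_{k_i}$ be irreducible and closed of codimension at most one. Let $(F_1,F_2)\in D_1\times D_2$ be very general. Suppose that in the Grothendieck group $K_0(S)$ we have
\begin{align*}
\epsilon_1[F_1]+\epsilon_2[F_2]=\sum_j\pm[B_j]+[N],
\end{align*}
where $\epsilon_i\in\{0,\pm1\}$, $B_j\in\cA$, and $N\in D^b(S)$ is defined over $\C_0$. Then
\begin{align*}
|\epsilon_1|k_1^2q+|\epsilon_2|k_2^2q\leq\sum_j\nu(B_j).
\end{align*}
\end{lemma}

\begin{proof}
Let $\cB$ be a family over a smooth affine variety $T$, with Kodaira--Spencer map $\kappa$. It defines the $2$-form
\begin{align*}
\omega_{\cB}(\xi,\eta)=\tr(\kappa(\xi)\circ\kappa(\eta)).
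\end{align*}
Up to a universal nonzero constant, this is the component of $\operatorname{ch}_2(\cB)$ in $H^2(\cO_S)\otimes H^0(\Omega_T^2)$, see~\cite[Chapter~10]{HL10}. Hence it is additive in exact triangles.

We may assume that the $B_j$ are stable. The given relation follows from finitely many exact triangles. They are defined over a finitely generated extension of $\C_0$, so they spread out over a smooth affine $\C_0$-variety $T$. We may arrange that the families extending $F_1$ and $F_2$ induce a morphism $T\to D_1\times D_2$. The original objects are the fibers at a very general point $t\in T(\C)$. Since $(F_1,F_2)$ is very general, this morphism is dominant, and hence smooth at $t$.

The symplectic form of $M_{k_i}$ has rank at least $k_i^2q$ on $D_i$. Therefore $\epsilon_1\omega_{\cF_1}+\epsilon_2\omega_{\cF_2}$ has rank at least $|\epsilon_1|k_1^2q+|\epsilon_2|k_2^2q$ at $t$. It equals $\sum_j\pm\omega_{\cB_j}$, because $N$ is constant. At $t$, the form $\omega_{\cB_j}$ factors through $\Ext^1(B_j,B_j)$, which has dimension $\nu(B_j)$.
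\end{proof}

To estimate $\nu$, we will use the following elementary fact. If $r_1,\ldots,r_s$ are positive integers with sum $R$, then
\begin{align}\label{eq:squares}
\sum_{i=1}^s r_i^2\leq (R-s+1)^2+s-1=R^2-(s-1)(2R-s).
\end{align}

\section{Theta divisors and global generation}
In this section we fix $k\geq n+1$. Thus $k\geq 3$ and $2k\geq v^2+4$. We also fix $x\in X$, and an irreducible closed subvariety $D\subset M_k$ of codimension at most one.

\subsection{Subobjects of a very general object}
The following notion is modeled on the $(k,l)$-stability of~\cite{NR78}.

\begin{defn}
A semistable object $F\in\cA$ of class $kw$ is \emph{$\frac12$-stable} if every subobject $A\subset F$ with $0<\rk A<\rk F$ satisfies $\deg A<-1/2$.
\end{defn}

Note that a $\frac12$-stable object is $\sigma$-stable.

\begin{prop}\label{prop:half}
A very general $F\in D$ is $\frac12$-stable.
\end{prop}

\begin{proof}
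Suppose that $A\subset F$ has $0<\rk A<kq$ and $\deg A\geq -1/2$. Since $F$ is semistable, the stable factors of $A$ have degrees $\leq 0$, and those of $F/A$ have degrees $\geq 0$. In each case the absolute values of the degrees add up to at most $1/2$. By Lemma~\ref{lem:sigma}, none of these factors has rank zero. Let $r_1,\ldots,r_s$ be their ranks, so that $2\leq s\leq kq$.

Lemma~\ref{lem:mumford}, together with~(\ref{eq:hodge}) and~(\ref{eq:squares}), gives
\begin{align*}
k^2q\leq\nu(A)+\nu(F/A)\leq\sum_{i=1}^s\Bigl(\frac{r_i^2}{q}+2\Bigr)+\frac{v^2}{2}
\leq k^2q+n+1-h(s),
\end{align*}
where $h(s):=(s-1)(2k-2-s/q)$. Hence $h(s)\leq n+1\leq k$. On the other hand, $h$ is concave, and
\begin{align*}
h(2)=2k-2-\frac{2}{q}\geq k,\qquad h(kq)=(kq-1)(k-2)>k.
\end{align*}
It follows that $s=2$, $k=3$, $q=2$ and $n=2$, and that all the estimates above are equalities. Then one factor has rank $1$ and degree $\pm1/2$, and its class $a$ gives equality in~(\ref{eq:hodge}). This means that $a^2=1$, which is impossible in an even lattice.
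\end{proof}

\subsection{The Petri map}
Let $\Mor_e(x)$ be the scheme of morphisms $f\colon\PP^1\to X$ with $f(\infty)=x$ and $\deg f^*L=e$. The following bound is proved in Subsection~\ref{subsec:curves}.

\begin{lemma}\label{lem:curves}
If $e\geq n$, then $\dim\Mor_e(x)\leq (n+1)e$.
\end{lemma}

\begin{prop}\label{prop:petri}
Let $F\in D$ be very general. For all nonzero $\phi\in\Hom(F,E_x)$ and $\psi\in\Ext^1(E_x,F)$, we have $\psi\circ\phi\neq 0$.
\end{prop}

\begin{proof}
Suppose that $\psi\circ\phi=0$. The map $\phi$ is surjective. Let $\iota\colon F'\hookrightarrow F$ be its kernel, so that $\deg F'=-1$. Consider the exact sequence
\begin{align*}
\Hom(F,F)\to\Hom(F',F)\to\Ext^1(E_x,F)\xrightarrow{\circ\phi}\Ext^1(F,F).
\end{align*}
It shows that $\psi$ is the image of a map $u\colon F'\to F$ which is not a multiple of $\iota$.

Every nonzero map $F'\to F$ is injective. Otherwise its kernel and its image are both subobjects of $F$ with ranks strictly between $0$ and $kq$. Their degrees add up to $-1$, contrary to Proposition~\ref{prop:half}. So the cokernel of any such map is an object of $\cA$ of class $v$, that is, a point of $X$.

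The pencil spanned by $\iota$ and $u$ therefore gives a family
\begin{align*}
\cE'=\operatorname{Cone}\bigl(F'\boxtimes\cO_{\PP^1}(-1)\to F\boxtimes\cO_{\PP^1}\bigr)
\end{align*}
of points of $X$, with $p_*\cE'\cong F$. Place $\iota$ at $\infty$. By~(\ref{eq:degree}), the classifying map $f$ of $\cE'$ belongs to $\Mor_{kq}(x)$.

The map $f$ determines $\cE'$ up to a twist by some $\cO_{\PP^1}(j)$. Such a twist changes $\cl(p_*\cE')$ by $jv$. Hence $F$ is determined by the orbit of $f$ under the two-dimensional group $\Aut(\PP^1,\infty)$. This group acts on $\Mor_{kq}(x)$ with finite stabilizers.

Since $F$ is very general, the pair $(f,\cE')$ spreads out over a variety that dominates $D$. Points with different images in $D$ give different orbits. By Lemma~\ref{lem:curves}, we obtain
\begin{align*}
k^2q+3\leq\dim D+2\leq\dim\Mor_{kq}(x)\leq (n+1)kq\leq k^2q,
\end{align*}
a contradiction.
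\end{proof}

\subsection{Global generation}

\begin{thm}\label{thm:free}
Let $k\geq n+1$ and $x\in X$. Then $\Theta_x\subset M_k$ is a nonempty divisor, and $\hom(F,E_x)=1$ for a very general point $F$ of any of its components. In particular, $L^k$ is globally generated.
\end{thm}

\begin{proof}
Let $D$ be a component of $\Theta_x$. It has codimension at most one. Let $F\in D$ be very general, and fix $0\neq\phi\in\Hom(F,E_x)$. The function $\hom(-,E_x)$ is constant on $D$ near $F$. So the map~(\ref{eq:derivative}) for $N=E_x$ is zero for all $\xi\in T_FD$. By Proposition~\ref{prop:petri}, we get an injective linear map
\begin{align*}
\Ext^1(E_x,F)\hookrightarrow (T_FD)^{\perp},\qquad \psi\mapsto\psi\circ\phi.
\end{align*}
By~(\ref{eq:h}), this gives
\begin{align*}
1\leq\hom(F,E_x)\leq\operatorname{codim}D\leq 1.
\end{align*}
In particular $\Theta_x\neq M_k$. By~(\ref{eq:theta}), any point outside $\Theta_x$ gives a section of $L^k$ which does not vanish at $x$.

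It remains to show that $\Theta_x\neq\emptyset$. By Proposition~\ref{prop:half}, the $\sigma$-stable locus in $M_k$ is dense. By Theorem~\ref{thm:BM}~(1), there is a smooth projective curve $T\subset M_k$ which meets this locus. It carries a universal family $\cF$ by Tsen's theorem. The determinant of $\RHom_S(\cF,E_x)$ has degree
\begin{align*}
\langle v,\cl(p_*\cF)\rangle=-v^2kq\,(\ell_{\sigma}\cdot T).
\end{align*}
This is nonzero by Theorem~\ref{thm:BM}~(2). So the complex is not acyclic, and $T$ meets $\Theta_x$.
\end{proof}

\section{Very ampleness}
We first bound $\nu$ for the kernels and cokernels that will occur. We then prove a vanishing result for pairs of objects, and deduce the main theorem from it.

\subsection{A numerical estimate}
For $B\in\cA$, let $t(B)$ be the number of its stable factors of rank zero. We set
\begin{align*}
\Delta_1:=v^2+\tfrac32,\qquad \Delta_r:=2v^2+4\quad (r\geq 2).
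\end{align*}

\begin{lemma}\label{lem:numerical}
Let $k\geq n+1$ and $1\leq r\leq kq$. Let $B\in\cA$ have rank $kq-r$. Suppose that the degrees of its stable factors are all $\geq 0$ or all $\leq 0$. Then
\begin{align*}
\nu(B)\leq k^2q-\Delta_r+v^2\deg(B)^2+2t(B).
\end{align*}
\end{lemma}

\begin{proof}
Let $r_1,\ldots,r_s$ be the nonzero ranks of the stable factors, and put $R=kq-r$. By~(\ref{eq:hodge}), it is enough to show that
\begin{align*}
\Sigma:=\sum_{i=1}^s\Bigl(\frac{r_i^2}{q}+2\Bigr)\leq k^2q-\Delta_r.
\end{align*}
If $R=0$, then $\Sigma=0$. If $R>0$, then~(\ref{eq:squares}) and $s\leq R$ give
\begin{align*}
\Sigma\leq\frac{R^2}{q}+2+(s-1)\Bigl(2-\frac{R}{q}\Bigr).
\end{align*}
Thus for $R<2q$ we have $\Sigma\leq 2R+2\leq 4q$, and so
\begin{align*}
k^2q-\Sigma\geq 2k^2-8\geq 4k-4.
\end{align*}
For $R\geq 2q$ we have $\Sigma\leq R^2/q+2$, and so
\begin{align*}
k^2q-\Sigma\geq 2kr-\frac{r^2}{q}-2.
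\end{align*}
The last expression is increasing for $r\leq kq$. It is at least $2k-5/2$ for $r=1$, and at least $4k-4$ for $r\geq 2$. We conclude using $2k\geq v^2+4$.
\end{proof}

\subsection{Maps to Hecke modifications}

\begin{prop}\label{prop:pair}
Let $k_1,k_2\geq n+1$, and let $D_i\subset M_{k_i}$ be prime divisors. Fix $N\in\cA$ which is either a point of $X$ or an extension of two points of $X$. Let $(F_1,F_2)\in D_1\times D_2$ be very general, and consider any exact sequence
\begin{align*}
0\to F_1\to G\to N\to 0
\end{align*}
such that $G$ has no nonzero subobject of rank zero. Then $\Hom(F_2,G)=0$.
\end{prop}

\begin{proof}
Suppose that there is a nonzero map $F_2\to G$. Let $J$, $I$ and $Q$ be its kernel, image and cokernel. We set
\begin{align*}
r:=\rk I\geq 1,\qquad \tau_1:=\deg Q,\qquad \tau_2:=\deg I=-\deg J.
\end{align*}
The object $J$ has rank $k_2q-r$, its stable factors have degrees $\leq 0$, and $t(J)=0$. The object $Q$ has rank $k_1q-r$, and its stable factors have degrees $\geq 0$. Hence
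\begin{align*}
\tau_1,\tau_2\geq 0,\qquad \tau_1+\tau_2=\deg N\leq 2.
\end{align*}
By Lemma~\ref{lem:sigma}, we have $t(Q)\leq 3$.

We apply Lemmas~\ref{lem:mumford} and~\ref{lem:numerical} to the relation
\begin{align*}
[F_2]-[F_1]=[J]-[Q]+[N].
\end{align*}
This gives
\begin{align}\label{eq:both}
2\Delta_r\leq v^2(\tau_1^2+\tau_2^2)+2t(Q).
\end{align}
The right-hand side is at most $4v^2+6$. Therefore $r=1$.

Let $I_1:=I\cap F_1$, which has rank one. Both $F_i$ are $\frac12$-stable by Proposition~\ref{prop:half}. So $\tau_2>1/2$ and $\deg I_1<-1/2$. The subobject $I/I_1\subset N$ then has degree greater than one. It follows that $N$ has length two and that $I/I_1=N$. Consequently
\begin{align*}
Q\cong F_1/I_1,\qquad \tau_1+\tau_2=2,\qquad \tau_1,\tau_2>1/2.
\end{align*}

If $\tau_1\leq 1$, then $t(Q)=0$. Indeed, otherwise $Q$ has a nonzero subobject of rank zero. Its preimage in $F_1$ has rank one and degree greater than $-\tau_1+1/2\geq -1/2$, which is impossible.

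In particular, if $\tau_1=\tau_2=1$, then~(\ref{eq:both}) reads $2v^2+3\leq 2v^2$. So there is $i\in\{1,2\}$ such that $\tau:=\tau_i$ satisfies
\begin{align*}
1/2<\tau<1.
\end{align*}

Write $0\to E_y\to N\to E_x\to 0$, and let $I'$ be the kernel of $I\to E_x$. It has rank one and no nonzero subobject of rank zero, so it is stable. Its degree is $\tau_2-1=1-\tau_1$. By~(\ref{eq:hodge}),
\begin{align*}
\nu(I')\leq\tfrac52+v^2(1-\tau)^2.
\end{align*}
We have the two relations
\begin{align*}
[F_1]=[Q]+[I']-[E_y],\qquad [F_2]=[J]+[I']+[E_x].
\end{align*}
Apply Lemmas~\ref{lem:mumford} and~\ref{lem:numerical} to the $i$-th one. Since $t(J)=0$, and $t(Q)=0$ when $i=1$, we obtain
\begin{align*}
v^2+\tfrac32\leq v^2\tau^2+\tfrac52+v^2(1-\tau)^2.
\end{align*}
Equivalently, $2\tau\cdot v^2(1-\tau)\leq 1$. But $2\tau>1$, and $v^2(1-\tau)$ is a positive integer. This is a contradiction.
\end{proof}

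\subsection{Subschemes of length two}
Let $\zeta\subset X$ be a subscheme of length two, and let $R_{\zeta}:=H^0(\cO_{\zeta})$. We say that $L^k$ \emph{separates} $\zeta$ if $H^0(X,L^k)\to H^0(\zeta,L^k)$ is surjective.

The universal object is untwisted over $\zeta$. We set
\begin{align*}
E_{\zeta}:=p_*(\cE|_{S\times\zeta})\in\cA.
\end{align*}
It carries an action of $R_{\zeta}$. If $\zeta=\{x,y\}$ is reduced, then $E_{\zeta}=E_x\oplus E_y$. Otherwise $E_{\zeta}$ is a non-split self-extension of some $E_x$. In both cases, each nonzero subobject of $E_{\zeta}$ contains the image of a nonzero element of $R_{\zeta}$.

\begin{lemma}\label{lem:nonsep}
Let $k\geq n+1$, and suppose that $L^k$ does not separate $\zeta$. Then the divisors $\Theta_y\subset M_k$ for $y\in\zeta$ coincide.

Moreover, let $F\in\cA$ be a simple semistable object of class $kw$, with $\hom(F,E_y)=1$ for all $y\in\zeta$. Then the following hold.
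\begin{enumerate}
\item The $R_{\zeta}$-modules $\Hom(F,E_{\zeta})$ and $\Ext^1(E_{\zeta},F)$ are free of rank one.
\item The compositions $\Psi\circ\Phi$, for $\Phi\in\Hom(F,E_{\zeta})$ and $\Psi\in\Ext^1(E_{\zeta},F)$, span a subspace of $\Ext^1(F,F)$ of dimension at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:free}, the image of $H^0(X,L^k)\to H^0(\zeta,L^k)$ is spanned by one nowhere vanishing section $s$. For any family as in~(\ref{eq:theta}), we therefore have
\begin{align*}
\theta|_{\zeta\times U}=s\otimes g,\qquad g\in\cO(U).
\end{align*}
This proves the first assertion.

Now let $U$ be an \'etale neighborhood of $F$ in the space of simple objects, carrying a universal family $\cF$. By the assumption on $\hom(F,E_y)$, after shrinking $U$ the complex $\RHom_S(\cF,\cE)$ on $\zeta\times U$ is represented by a $1\times 1$ matrix. Its entry is $g$ up to a unit. Hence
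\begin{align*}
\RHom_S(\cF,E_{\zeta})\simeq\bigl[R_{\zeta}\otimes\cO_U\xrightarrow{\ g\ }R_{\zeta}\otimes\cO_U\bigr],\qquad g(F)=0.
\end{align*}
So $\Hom(F,E_{\zeta})$ and $\Ext^1(F,E_{\zeta})$ are free of rank one. Since $R_{\zeta}$ is Gorenstein, Serre duality gives~(1).

The map~(\ref{eq:derivative}) for $N=E_{\zeta}$ is zero for every $\xi$ in the kernel of $dg\colon\Ext^1(F,F)\to\C$. Thus all $\Psi\circ\Phi$ are orthogonal to this kernel, which gives~(2).
\end{proof}

\subsection{Proof of very ampleness}

\begin{thm}\label{thm:va}
The line bundle $L^m$ is very ample for $m\geq 2n+2$.
\end{thm}

\begin{proof}
Suppose that $L^m$ does not separate a subscheme $\zeta$ of length two. Write $m=k_1+k_2$ with $k_1,k_2\geq n+1$. Each $L^{k_i}$ has a section which is nowhere zero on $\zeta$. Therefore neither of them separates $\zeta$.

By Theorem~\ref{thm:free} and Lemma~\ref{lem:nonsep}, there is a prime divisor $D_i\subset M_{k_i}$ which is a component of $\Theta_y$ for each $y\in\zeta$. Let $(F_1,F_2)\in D_1\times D_2$ be very general. Then $F_1$ and $F_2$ are non-isomorphic $\sigma$-stable objects of the same phase. They satisfy
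\begin{align*}
\hom(F_i,E_y)=1\quad (y\in\zeta),\qquad \dim\Ext^1(F_2,F_1)=k_1k_2q>2.
\end{align*}
We draw two conclusions from Proposition~\ref{prop:pair}.

First, by Lemma~\ref{lem:nonsep}~(1) we can choose $R_{\zeta}$-generators
\begin{align*}
\Phi\in\Hom(F_2,E_{\zeta}),\qquad \Psi\in\Ext^1(E_{\zeta},F_1).
\end{align*}
Let $G$ be the extension defined by $\Psi$. A nonzero subobject of $G$ of rank zero would map isomorphically to a subobject of $E_{\zeta}$ on which $\Psi$ vanishes. Then $\Psi\circ a=0$ for some $0\neq a\in R_{\zeta}$, contrary to freeness. So Proposition~\ref{prop:pair} applies, and no nonzero map $F_2\to E_{\zeta}$ lifts to $G$. This means that
\begin{align*}
W:=\{\Psi\circ a\circ\Phi:a\in R_{\zeta}\}\subset\Ext^1(F_2,F_1)
\end{align*}
has dimension two.

Second, for $y\in\zeta$ choose nonzero $\phi_y\in\Hom(F_1,E_y)$ and $\psi_y\in\Ext^1(E_y,F_2)$. Applying Proposition~\ref{prop:pair} with $N=E_y$ and the indices exchanged, we get
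\begin{align*}
0\neq\psi_y\circ\phi_y\in\Ext^1(F_1,F_2).
\end{align*}

By Serre duality, a general class $\xi\in\Ext^1(F_2,F_1)$ therefore satisfies
\begin{align}\label{eq:xi}
\xi\notin W,\qquad \phi_y\circ\xi\neq 0\quad (y\in\zeta).
\end{align}
Consider the corresponding extension
\begin{align*}
0\to F_1\xrightarrow{\ \iota\ }F\xrightarrow{\ \pi\ }F_2\to 0.
\end{align*}
The object $F$ is simple and semistable of class $mw$. By~(\ref{eq:xi}), the connecting map $\Hom(F_1,E_y)\to\Ext^1(F_2,E_y)$ is injective. So $\hom(F,E_y)=1$ for $y\in\zeta$, and Lemma~\ref{lem:nonsep} applies to $F$ with $k=m$.

Now consider the maps
\begin{align}\label{eq:last}
\Ext^1(F_2,F_1)\xrightarrow{\iota\circ}\Ext^1(F_2,F)\xrightarrow{\circ\pi}\Ext^1(F,F).
\end{align}
The kernel of the first is $\C\xi$. The kernel of the second is the image of $\Hom(F_1,F)=\C\iota$, which is spanned by $\iota\circ\xi=0$. Since $\xi\notin W$, the composite~(\ref{eq:last}) is injective on $W$. Therefore the classes
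\begin{align*}
(\iota\circ\Psi)\circ(a\circ\Phi\circ\pi),\qquad a\in R_{\zeta},
\end{align*}
form a two-dimensional subspace of $\Ext^1(F,F)$. This contradicts Lemma~\ref{lem:nonsep}~(2).

Hence $L^m$ separates every subscheme of length two, so it is very ample.
\end{proof}

\section{Deferred proofs}

\subsection{Proof of Lemma~\ref{lem:sigma}}\label{subsec:sigma}
\begin{proof}
We use the following consequences of~\cite[Theorems~1.2 and~10.2]{BM2}. Every ample class on $X$ is of the form $\ell_{\sigma}$ for some $\sigma$ in the chamber of $X$. Moreover, for $\sigma$ generic for $v$ with central charge $\langle\Omega,-\rangle$, the isomorphism class of the pair $(M_{\sigma}(v),\ell_{\sigma})$ depends only on the vector
\begin{align}\label{eq:Im}
\operatorname{Im}\bigl(-\Omega/\langle\Omega,v\rangle\bigr)\in v^{\perp}\otimes\mathbb{R}.
\end{align}

Choose $\sigma$ with $\ell_{\sigma}=L$. Using the action of $\widetilde{\mathrm{GL}}{}_2^+(\mathbb{R})$, we may assume that
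\begin{align*}
\Omega=\alpha+\sqrt{-1}\,w,\qquad \langle\alpha,v\rangle=-1,\qquad \langle\alpha,w\rangle=0.
\end{align*}
The space $w^{\perp}\otimes\mathbb{R}$ has signature $(1,\rho(S))$. The vectors $\alpha$ and $-v/v^2$ in it have positive squares and positive pairing. Hence the real and imaginary parts of
\begin{align*}
\Omega':=-v/v^2+\sqrt{-1}\,w
\end{align*}
span a positive plane with the same orientation as those of $\Omega$. By Theorem~\ref{thm:BM}~(3), no class of square $-2$ is orthogonal to $\Omega'$. By~\cite[Theorem~1.1]{Bri08}, there is $\sigma'\in\Stab^{\dagger}(S)$ with central charge
\begin{align*}
\langle\Omega',-\rangle=-\deg+\sqrt{-1}\rk.
\end{align*}

Let $b$ be the class of a $\sigma'$-stable object of rank zero in the heart of $\sigma'$. Then $b\in w^{\perp}$, $b^2\geq -2$ and $\langle b,v\rangle>0$. Theorem~\ref{thm:BM}~(3) gives $\deg b>1/2$. The same bound follows for all nonzero objects of rank zero in the heart.

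In particular, there are no strictly $\sigma'$-semistable objects of class $v$, so $\sigma'$ is generic for $v$. The vector~(\ref{eq:Im}) equals $w$ for both $\Omega$ and $\Omega'$. Therefore $(M_{\sigma'}(v),L_w)\cong(X,L)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:curves}}\label{subsec:curves}
\begin{proof}
Let $R\subset\Mor_e(x)$ be a smooth irreducible locally closed subvariety. Let $Y\subset X$ be the closure of the image of $R\times\PP^1$, and put $d=\dim Y$.

Every $2$-form on $R\times\PP^1$ is pulled back from $R$. The pull-back of the symplectic form of $X$ vanishes on $R\times\{\infty\}$, so it is zero. Thus $Y$ is isotropic, and $d\leq n$.

Let $\widetilde{Y}\to Y$ be a resolution, and let $H$ be the pull-back of $L$. It is nef and big. After shrinking $R$, the curves lift to a dominating family on $\widetilde{Y}$. A general member $C$ of this family is free, see~\cite[Section~II.3]{Kol96}. Hence
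\begin{align*}
\dim R\leq -K_{\widetilde{Y}}\cdot C+d.
\end{align*}
Suppose that $K_{\widetilde{Y}}+jH$ has a nonzero section for some $1\leq j\leq n$. Then $-K_{\widetilde{Y}}\cdot C\leq ne$, and so
\begin{align*}
\dim R\leq ne+n\leq(n+1)e.
\end{align*}

Suppose that there is no such $j$. By Kawamata--Viehweg vanishing, the polynomial $P(j)=\chi(K_{\widetilde{Y}}+jH)$ equals $h^0(K_{\widetilde{Y}}+jH)$ for $j\geq 1$. It has degree $d\leq n$ and vanishes at $1,\ldots,n$. Therefore $d=n$ and
\begin{align*}
P(j)=\frac{H^n}{n!}(j-1)\cdots(j-n).
\end{align*}
So $K_{\widetilde{Y}}+(n+1)H$ is linearly equivalent to an effective divisor $\Gamma$. Comparing the coefficient of $j^{n-1}$ with Riemann--Roch gives $\Gamma\cdot H^{n-1}=0$. Hence $\Gamma$ is exceptional over the normalization $Y'$ of $Y$.

It follows that $-K_{Y'}\sim(n+1)L$ and that $Y'$ has canonical singularities. By vanishing on $Y'$, we get $\chi(Y',L^j)=\binom{j+n}{n}$. In particular $L$ has degree one on $Y'$, and $h^0(Y',L)=n+1$. By the theorem of Kobayashi--Ochiai~\cite{KO73}, these two equalities imply that $(Y',L)\cong(\PP^n,\cO(1))$.

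The lifted curves are then maps $\PP^1\to\PP^n$ of degree $e$ which send $\infty$ into the finite preimage of $x$. Such maps form a variety of dimension $(n+1)e$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:general}}\label{subsec:general}
\begin{proof}
By~\cite{MP23}, each component of the moduli space contains a pair $(X,L)$ with $X$ birational to the Hilbert scheme of a projective K3 surface. Theorem~\ref{thm:intro} applies to this pair.

By Kodaira vanishing, sections of $L^m$ for $m>0$ extend in families. So the following is an open condition: $L^m$ is globally generated for $n+1\leq m\leq 2n+1$, and very ample for $2n+2\leq m\leq 3n+2$. The assertions for larger $m$ follow by tensoring with powers of $L^{n+1}$.
\end{proof}

\begin{thebibliography}{BM14b}

\bibitem[AS95]{AS95}
U.~Angehrn and Y.-T. Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. \textbf{122} (1995), 291--308.

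\bibitem[BM14a]{BM1}
A.~Bayer and E.~Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. \textbf{27} (2014), 707--752.

\bibitem[BM14b]{BM2}
A.~Bayer and E.~Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. \textbf{198} (2014), 505--590.

\bibitem[Bri08]{Bri08}
T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. \textbf{141} (2008), 241--291.

\bibitem[Deb22]{Deb22}
O.~Debarre, \emph{Hyper-K\"ahler manifolds}, Milan J. Math. \textbf{90} (2022), 305--387.

\bibitem[EL93]{EL93}
L.~Ein and R.~Lazarsfeld, \emph{Global generation of pluricanonical and adjoint linear series on smooth projective threefolds}, J. Amer. Math. Soc. \textbf{6} (1993), 875--903.

\bibitem[EP04]{EP04}
E.~Esteves and M.~Popa, \emph{Effective very ampleness for generalized theta divisors}, Duke Math. J. \textbf{123} (2004), 429--444.

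\bibitem[Est99]{Est99}
E.~Esteves, \emph{Separation properties of theta functions}, Duke Math. J. \textbf{98} (1999), 565--593.

\bibitem[Fal93]{Fal93}
G.~Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. \textbf{2} (1993), 507--568.

\bibitem[Fuj87]{Fuj87}
T.~Fujita, \emph{On polarized manifolds whose adjoint bundles are not semipositive}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math., vol.~10, 1987, pp.~167--178.

\bibitem[GL]{GL}
L.~Ghidelli and J.~Lacini, \emph{Logarithmic bounds on Fujita's conjecture}, arXiv:2107.11705.

\bibitem[HL10]{HL10}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Ina11]{Ina11}
M.~Inaba, \emph{Smoothness of the moduli space of complexes of coherent sheaves on an abelian or a projective K3 surface}, Adv. Math. \textbf{227} (2011), 1399--1412.

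\bibitem[Kaw97]{Kaw97}
Y.~Kawamata, \emph{On Fujita's freeness conjecture for 3-folds and 4-folds}, Math. Ann. \textbf{308} (1997), 491--505.

\bibitem[KO73]{KO73}
S.~Kobayashi and T.~Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. \textbf{13} (1973), 31--47.

\bibitem[Kol96]{Kol96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LB26]{Lin26}
\emph{Linear bounds for generalized theta functions}, preprint, arXiv:2612.46892.

\bibitem[LP96]{LP96}
J.~Le Potier, \emph{Module des fibr\'es semi-stables et fonctions th\^eta}, Moduli of vector bundles, Lecture Notes in Pure and Appl. Math., vol.~179, Dekker, 1996, pp.~83--101.

\bibitem[LT19]{LT19}
B.~Lehmann and S.~Tanimoto, \emph{Geometric Manin's conjecture and rational curves}, Compos. Math. \textbf{155} (2019), 833--862.

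\bibitem[MP23]{MP23}
G.~Mongardi and G.~Pacienza, \emph{Density of Noether--Lefschetz loci of polarized irreducible holomorphic symplectic varieties and applications}, Kyoto J. Math. \textbf{63} (2023).

\bibitem[Muk84]{Muk84}
S.~Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. \textbf{77} (1984), 101--116.

\bibitem[Mum68]{Mum68}
D.~Mumford, \emph{Rational equivalence of 0-cycles on surfaces}, J. Math. Kyoto Univ. \textbf{9} (1968), 195--204.

\bibitem[MZ20]{MZ20}
A.~Marian and X.~Zhao, \emph{On the group of zero-cycles of holomorphic symplectic varieties}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020).

\bibitem[NR78]{NR78}
M.~S. Narasimhan and S.~Ramanan, \emph{Geometry of Hecke cycles I}, C.~P.~Ramanujam, a tribute, Springer, 1978, pp.~291--345.

\bibitem[Ray82]{Ray82}
M.~Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

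\bibitem[Rei88]{Rei88}
I.~Reider, \emph{Vector bundles of rank 2 and linear systems on algebraic surfaces}, Ann. of Math. (2) \textbf{127} (1988), 309--316.

\bibitem[Rie21]{Rie21}
U.~Rie\ss, \emph{Base divisors of big and nef line bundles on irreducible symplectic varieties}, Ann. Inst. Fourier \textbf{71} (2021).

\bibitem[SD74]{SD74}
B.~Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. \textbf{96} (1974), 602--639.

\bibitem[Tod08]{Tod08}
Y.~Toda, \emph{Moduli stacks and invariants of semistable objects on K3 surfaces}, Adv. Math. \textbf{217} (2008), 2736--2781.

\bibitem[Var23]{Var23}
M.~Varesco, \emph{Towards generic base-point-freeness for hyperk\"ahler manifolds of generalized Kummer type}, Abh. Math. Semin. Univ. Hambg. \textbf{93} (2023).

\end{thebibliography}

\end{document}
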